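\documentclass[11pt, oneside, leqno]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\ra}{\rightarrow}
\newcommand{\gr}{\mathbf{Groups}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\vskip .5cm\noindent{\bf #1. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A threshold for localizations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a localization which does not annihilate the alternating group of
degree $5n^2+5n+2$ fixes $A_n$, $\Sigma_n$ and every group of order at most $n$.
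For $A_n$ the quadratic growth is optimal. The result has analogues for spaces
and for compact groups, but not for arbitrary infinite groups.
\end{abstract}

\maketitle

\section{Introduction}

By a localization we mean a functor $L\colon\gr\ra\gr$ with a natural map
$\eta\colon G\ra LG$ such that $\eta_{LG}$ and $L\eta_G$ are equal isomorphisms.
A group $G$ is \emph{local} if $\eta_G$ is an isomorphism, and $\eta$ is the
universal map to a local group. Examples include abelianization and the
homological localizations of Bousfield. In fact every homomorphism
$f\colon A\ra B$ determines a localization $L_f$, whose local groups are the
groups $H$ for which $f^\ast\colon\Hom(B,H)\ra\Hom(A,H)$ is bijective \cite{Cas}.

The basic problem is to say how much of the structure of $G$ passes to $LG$.
Abelian groups and nilpotent groups of class at most $2$ remain in their classes
\cite{Cas, Lib2}. Beyond this point the theory has consisted largely of
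counterexamples. A finite group can become infinite \cite{Lib1}, even arbitrarily
large \cite{GS}. A simple group can become non-simple \cite{RSV2}, a perfect group
non-perfect \cite{BF, RSV1}, and a finite $p$--group non-nilpotent \cite{IK}.
Positive results for all nilpotent groups are known under an exactness assumption
on the functor \cite{AIP}. We show here that all finite groups are subject to one
restriction, valid for every localization: a functor cannot change any of them
without destroying all large alternating groups.

\begin{theorem}\label{MAIN}
Let $L$ be a localization, let $n\geq 2$, and put $m=5n^2+5n+2$. If $LA_m\neq 1$,
then the alternating group $A_n$, the symmetric group $\Sigma_n$, and all groups
of order at most $n$ are local.
\end{theorem}

\noindent Thus, on finite groups, the questions of Casacuberta, Farjoun and Libman
about finiteness, simplicity, perfectness and nilpotency all have positive answers
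for a functor which spares one explicit alternating group, depending only on the
order of the group being localized. The theorem also has consequences which
involve no hypothesis on $L$.

\begin{corollary}\label{COR}
\begin{enumerate}
\item For every localization $L$, either all finite groups are local, or there is
a threshold $m\geq 5$ such that $LA_k=1$ for $k\geq m$, while $A_k$ is local
whenever $5k^2+5k+2<m$.
\item Let $G$ be $A_n$ or a group of order $n$, where $n\geq2$. No localization of
$G$ contains a subgroup isomorphic to $A_{5n^2+5n+2}$.
\item Let $H$ be any group which contains copies of all finite groups. If
$f\colon A\ra B$ induces a bijection $\Hom(B,H)\ra\Hom(A,H)$, then $f$ induces an
isomorphism of profinite completions.
\end{enumerate}
\end{corollary}

\noindent Part (1) is a non-abelian counterpart of Bousfield's transitional
dimension, which separates the spaces $K(\Z/p,k)$ fixed by a homotopical
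localization from those annihilated by it \cite{Bou}. Part (2) should be compared
with the theorem of G\"obel and Shelah \cite{GS} that the localizations of a
non-abelian finite simple group have unbounded cardinality.

We do not know the best constant in Theorem \ref{MAIN}. Libman's localization
$A_n\ra SO(n-1)$ \cite{Lib1} shows, however, that the exponent $2$ is correct for
$A_n$.

\begin{proposition}\label{SHARP}
For all large $n$ there is a localization $L$ such that $LA_n\cong SO(n-1)$ and
$LA_m\neq 1$ for $m=n(n-3)/2$.
\end{proposition}

For infinite groups the role of $A_m$ is taken by the group $\Sigma_\kappa$ of all
permutations of an infinite cardinal $\kappa$. Call $G$ \emph{algebraically closed}
in an overgroup $K$ if every finite system of equations with coefficients in $G$
which is solvable in $K$ is solvable in $G$.

\begin{theorem}\label{INFINITE}
Let $L$ be a localization with $L\Sigma_\kappa\neq 1$, and let $|G|\leq\kappa$.
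Then $\eta\colon G\ra LG$ is injective and $G$ is algebraically closed in $LG$. If
$G$ admits a compact Hausdorff group topology, then $G$ is local.
\end{theorem}

Both theorems extend to the homotopical localizations of \cite{Far}. Below $BG$ is
the classifying space of the discrete group $G$.

\begin{theorem}\label{SPACES}
Let $L$ be the homotopical localization with respect to a map of spaces.
\begin{enumerate}
\item If $A_m\ra\pi_1LBA_m$ is non-trivial for $m=5n^2+5n+2$, then $BG$ is local
for every group $G$ listed in Theorem \ref{MAIN}.
\item If $\Sigma_\kappa\ra\pi_1LB\Sigma_\kappa$ is non-trivial and $|G|\leq\kappa$,
then $G$ is an algebraically closed subgroup of $\pi_1LBG$. If $G$ admits a compact
Hausdorff group topology, then $BG$ is local.
\end{enumerate}
\end{theorem}

\noindent In particular, a homotopical localization either kills the fundamental
group of $BA_m$ for all large $m$, or preserves the profinite completion of the
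fundamental group of every connected space.

It is classical that a localization which is injective on \emph{all} groups is the
identity; one applies it to the amalgam $LG\ast_GLG$. The point of the results
above is that the test group is fixed in advance. Our last theorem shows that for
general infinite groups there is no such test group, so the compactness assumption
cannot be dropped. A simple group is \emph{uniformly simple} if there is a number
$k$ such that, for every $g\neq 1$, every element is a product of at most $k$
conjugates of $g^{\pm1}$. Hall's countable universal locally finite group
\cite{Hall} is an example.

\begin{theorem}\label{BOOL}
For every infinite cardinal $\kappa$ there is a localization $L$ such that
$\eta\colon A\ra LA$ is injective for all groups with $|A|\leq\kappa$, and
$|LG|>\kappa$ for all infinite uniformly simple groups with $|G|\leq\kappa$.
\end{theorem}

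\noindent The construction also gives a contrast with Corollary \ref{COR}(2).

\begin{corollary}\label{UNIVERSAL}
Every locally finite group embeds in a localization of Hall's group. There is a
simple group $G$ of cardinality $2^{\aleph_0}$ such that every group embeds in a
localization of $G$.
\end{corollary}

\section{Proofs}

The positive results rest on two formal properties of localizations. Call a functor
$\Phi\colon\gr\ra\gr$ with a natural map $\eta\colon G\ra\Phi G$
\emph{multiplicative} if
\begin{enumerate}
\item[(M1)] the projections induce isomorphisms
$\Phi(G\times G')\cong\Phi G\times\Phi G'$;
\item[(M2)] $\Phi$ takes conjugation by $g\in G$ to conjugation by $\eta(g)$.
\end{enumerate}
The next fact is well known.

\begin{lemma}\label{MULT}
Every localization of groups is multiplicative. So is the functor
$G\mapsto\pi_1LBG$, for every homotopical localization $L$.
\end{lemma}

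\begin{proof}
A homomorphism from $LG$ to a local group $H$ is determined by its composite with
$\eta$. This gives (M2). It also shows that an element of $H$ which centralizes the
image of a map $G\ra H$ centralizes the image of its extension to $LG$. Using this
twice, we see that maps $G\ra H$ and $G'\ra H$ with commuting images extend to maps
with commuting images. Hence $G\times G'\ra LG\times LG'$ is the universal map to a
local group.

For spaces, (M1) holds because $L$ preserves finite products up to homotopy
\cite[1.A.8]{Far}. The self-map of $BG$ induced by conjugation by $g$ is homotopic
to the identity by a homotopy which moves the base point along $g$. Since
$\mathrm{map}(LBG,LBG)\ra\mathrm{map}(BG,LBG)$ is a weak equivalence, this homotopy
extends over $LBG$, which gives (M2).
\end{proof}

\begin{lemma}\label{COMMUTE}
Let $\Phi$ be multiplicative. If $\alpha\colon G\ra A$ and $\beta\colon G'\ra A$
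have commuting images, then so do $\Phi\alpha$ and $\Phi\beta$. If moreover $G=G'$,
then $\Phi$ takes the pointwise product of $\alpha$ and $\beta$ to the pointwise
product of $\Phi\alpha$ and $\Phi\beta$.
\end{lemma}

\begin{proof}
By (M1) we have $\Phi 1=1$. Therefore $\Phi$ preserves diagonal maps and the
inclusions of factors into a product. Now apply $\Phi$ to the homomorphism
$G\times G'\ra A$ given by $\alpha$ and $\beta$.
\end{proof}

\noindent In particular, if $a\in A$ centralizes $\alpha(G)$, then $\eta(a)$
centralizes the image of $\Phi\alpha$.

We shall use this as follows. Let $\Omega$ be a set such that $\eta$ is injective
on $\Sigma_\Omega$, and regard $\Sigma_\Omega$ as a subgroup of
$H:=\Phi\Sigma_\Omega$. For $W\subseteq\Omega$ let $\Sigma_W$ be the group of
permutations supported in $W$, and let $H_W$ be the image of $\Phi\Sigma_W$ in $H$.
For an action $\alpha\colon G\ra\Sigma_\Omega$ we write $\alpha$ also for the
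induced map $\Phi G\ra H$. By (M2) and Lemma \ref{COMMUTE} the following rules hold.
\begin{enumerate}
\item[(R1)] If $W\cap W'=\emptyset$, then $H_W$ and $H_{W'}$ commute.
\item[(R2)] For $g\in\Sigma_\Omega$ we have $gH_Wg^{-1}=H_{gW}$.
\item[(R3)] Suppose that $\alpha$ is supported in the disjoint union of invariant
sets $W$ and $W'$, and let $\alpha_W$, $\alpha_{W'}$ be its two parts. Then
$\alpha(t)=\alpha_W(t)\alpha_{W'}(t)$ for $t\in\Phi G$, with $\alpha_W(t)\in H_W$
and $\alpha_{W'}(t)\in H_{W'}$.
\end{enumerate}

Our results on finite groups come from

\begin{proposition}\label{RETRACT}
Let $\Phi$ be multiplicative, let $n\geq 2$, and let $\Omega$ be a set with
$5n^2+5n$ elements. If $\eta$ is injective on $\Sigma_\Omega$, then there is a
homomorphism $r\colon\Phi\Sigma_n\ra\Sigma_n$ with $r\eta=\id$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{SPACES}(1)]
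Let $\Phi$ be the corresponding functor from Lemma \ref{MULT}. For a localization
of groups, $\eta_G$ is trivial only if $LG=1$, since the identity and the trivial
endomorphism of $LG$ then have the same composite with $\eta$. So in both cases
$\eta$ is non-trivial, hence injective, on $A_m$. By naturality it is injective on
every group which embeds in $A_m$, and in particular on $\Sigma_{m-2}$. Thus
$\eta$ has a left inverse $r$ for each $\Sigma_k$ with $k\leq n$.

Let $G$ have order $k\leq n$, and let $\ell\colon G\ra\Sigma_G$ be the action by
left translations. By Lemma \ref{COMMUTE} the image of $r\circ\Phi\ell$ centralizes
the right translations, so it lies in $\ell(G)$. Hence $\eta_G$ has a left inverse
too.

A retract of a local group is local. In the case of spaces, a left inverse
$\pi_1LBG\ra G$ is induced by a map $LBG\ra BG$, which exhibits $BG$ as a homotopy
retract of a local space. This deals with $\Sigma_n$ and the groups of order at
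most $n$. Finally, $A_n$ is the kernel of $\Sigma_n\ra\Sigma_2$. Kernels of maps
between local groups are local, as are homotopy fibers of maps between local spaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
(1) If $LA_m\neq1$ for all $m\geq 5$, then all finite groups are local. Otherwise
let $m\geq 5$ be least with $LA_m=1$. For $k\geq m$ the kernel of $A_k\ra LA_k$
contains $A_m$, so $LA_k=1$. The remaining claim is Theorem \ref{MAIN}.

(2) If $A_m$ embeds in the local group $LG$, then $LA_m\neq1$. For $m=5n^2+5n+2$
this gives $LG\cong G$, and $G$ is too small to contain $A_m$.

(3) The group $H$ is local for $L_f$, so $L_fA_m\neq 1$ for all $m\geq5$. Hence
$f$ induces a bijection on homomorphisms to every finite group.
\end{proof}

We turn to Proposition \ref{RETRACT}. The plan is to make $\Phi\Sigma_n$ act on the
$n$--th power of a non-abelian simple group, and hence on the set of its factors.
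The key step compares a row of a square with its diagonal. It is modelled on the
observation, familiar from Tannaka duality, that an invertible matrix compatible
with the diagonal map of a basis is a permutation matrix.

\step{Construction of the group $P$}
Let $X=\{1,\dots,n\}$ and $K=\Phi\Sigma_X$. Let $E$ be a set with five elements,
let $B\cong A_5$ be its alternating group, and put $Y=E\times X$. The groups
$\Sigma_X$ and $B^X$ act on $Y$ by
$$\sigma(e,x)=(e,\sigma x),\qquad F(e,x)=(F(x)e,x).$$
So elements $t\in K$ and $F\in B^X$ have images in $\Phi\Sigma_Y$, which we denote
by the same letters. Let $\tilde P\subseteq\Phi\Sigma_Y$ be the subgroup generated
by all elements $tFt^{-1}$.

An injection $j\colon Y\ra\Omega$ induces a homomorphism
$j_\ast\colon\Phi\Sigma_Y\ra H$ with image $H_{j(Y)}$. By (M2) we have
$(gj)_\ast(u)=g\,j_\ast(u)\,g^{-1}$ for $g\in\Sigma_\Omega$. Identify
$E\times X\times X$ with a subset of $\Omega$, and define the diagonal and the rows
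$$\delta(e,x)=(e,x,x),\qquad \rho_y(e,x)=(e,x,y)\quad(y\in X).$$
Put $P:=\delta_\ast(\tilde P)$. The group $K$ acts on $P$, with $t$ acting as
conjugation by $\delta_\ast(t)$. We write
$$E_x=E\times\{(x,x)\}=\delta(Y)\cap\rho_x(Y),\qquad
W_x=(E\times X\times X)\setminus E_x .$$

\begin{lemma}\label{ROW}
For $u\in\tilde P$ and $x\in X$ we have
$\delta_\ast(u)^{-1}\rho_{x\ast}(u)\in H_{W_x}$.
\end{lemma}

\begin{proof}
Let $W_0=(E\times X\times X)\setminus\delta(Y)$. By (R1) the formula
$\rho_\ast(u)=\prod_y\rho_{y\ast}(u)$ defines a homomorphism. Since $W_0$ and the
rows $\rho_y(Y)$ with $y\neq x$ lie in $W_x$, it is enough to show that
$$\rho_\ast(u)\in\delta_\ast(u)H_{W_0}\qquad\text{for all } u\in\tilde P .$$
The image of $\delta_\ast$ commutes with $H_{W_0}$, so the elements $u$ with this
property form a subgroup. We may therefore assume that $u=tFt^{-1}$.

Let $\alpha_1$ and $\alpha_2$ be the actions of $\Sigma_X$ on $E\times X\times X$
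through the first and the second copy of $X$, and let $\alpha$ be their product.
By Lemma \ref{COMMUTE} we have $\rho_\ast(t)=\alpha_1(t)$ and
$\alpha(t)=\alpha_1(t)\alpha_2(t)$. The element $F':=\rho_\ast(F)$ is the
permutation $(e,x,y)\mapsto(F(x)e,x,y)$. It centralizes $\alpha_2(\Sigma_X)$, so it
commutes with $\alpha_2(t)$. Hence
$$\rho_\ast(u)=\alpha_1(t)F'\alpha_1(t)^{-1}=\alpha(t)F'\alpha(t)^{-1}.$$
Both $\alpha$ and $F'$ preserve $\delta(Y)$ and $W_0$. By (R3),
$\alpha(t)\in\delta_\ast(t)H_{W_0}$ and $F'\in\delta_\ast(F)H_{W_0}$, and the claim
follows.
\end{proof}

\step{Decomposition of $P$}
Let $C_x$ be the group of those elements of $P$ which centralize
$\Sigma_{\Omega\setminus E_x}$.

\begin{lemma}\label{SUPPORT}
\begin{enumerate}
\item $C_x$ commutes with $H_W$ whenever $W\cap E_x=\emptyset$ and $|W|\leq 5n^2$.
\item $C_x$ commutes with $C_y$ for $x\neq y$.
\item $C_x$ is a normal subgroup of $P$.
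\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of $\delta(Y)$ has $5n^2$ elements, so there is
$g\in\Sigma_{\Omega\setminus E_x}$ with $gW\cap\delta(Y)=\emptyset$. An element of
$C_x$ lies in $H_{\delta(Y)}$, so it commutes with $H_{gW}=gH_Wg^{-1}$. It also
commutes with $g$, and therefore with $H_W$.

(2) Choose $g\in\Sigma_{\Omega\setminus E_y}$ such that $g\delta(Y)$ is disjoint
from $E_x$. Then $C_y=gC_yg^{-1}\subseteq H_{g\delta(Y)}$, and (1) applies.

(3) Let $d\in C_x$ and $u\in\tilde P$. By (1) and Lemma \ref{ROW},
$$\delta_\ast(u)\,d\,\delta_\ast(u)^{-1}=\rho_{x\ast}(u)\,d\,\rho_{x\ast}(u)^{-1}.$$
The left side centralizes $\Sigma_{\Omega\setminus\delta(Y)}$, and the right side
centralizes $\Sigma_{\Omega\setminus\rho_x(Y)}$. The finite sets
$\Omega\setminus\delta(Y)$ and $\Omega\setminus\rho_x(Y)$ intersect, and their
union is $\Omega\setminus E_x$. Hence these two groups generate
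$\Sigma_{\Omega\setminus E_x}$.
\end{proof}

Let $B_x\subseteq C_x$ be the alternating group of $E_x$, and let $P_x$ be its
normal closure in $P$. By Lemma \ref{SUPPORT} we have $P_x\subseteq C_x$, and the
groups $P_x$ commute with one another. The diagonal copy of $B$ normally generates
$B^X$, since $B$ is simple and non-abelian. It centralizes $\Sigma_X$, so it
commutes with every $t\in K$, and thus it normally generates each group
$tB^Xt^{-1}$. It follows that
$$P=P_1P_2\cdots P_n .$$

An element $\sigma\in\Sigma_X$ acts on $P$ as conjugation by the permutation
$\delta_\ast(\sigma)$. This takes $B_x$ to $B_{\sigma x}$, and so $P_x$ to
$P_{\sigma x}$. If $\sigma x=x$, then $\delta_\ast(\sigma)$ fixes $E_x$ pointwise,
and so it centralizes $P_x$. We thus get well-defined isomorphisms $P_1\ra P_x$,
$d\mapsto d_x$, given by any $\sigma$ with $\sigma1=x$. Together they define an
epimorphism
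$$\mu\colon (P_1)^X\ra P .$$
Its kernel is central, because an element of $P_x$ which lies in the product of the
other factors centralizes $P_x$.

\begin{lemma}\label{DIAGONAL}
For $d\in P_1$ the element $\Delta(d):=d_1d_2\cdots d_n$ is fixed by $K$.
\end{lemma}

\begin{proof}
Write $d=\delta_\ast(u)$. Choose an injection $j\colon Y\times X\ra\Omega$ such that
$j((e,1),y)=\delta(e,y)$, and let $j_y=j(-,y)\colon Y\ra\Omega$. If $\sigma1=y$,
then the injections $j_y$ and $\delta_\ast(\sigma)\circ\delta$ agree on
$E\times\{1\}$, which they map onto $E_y$. So they differ by a permutation
$g\in\Sigma_{\Omega\setminus E_y}$, and
$$j_{y\ast}(u)=g\,d_y\,g^{-1}=d_y .$$
Let $\beta_1$ and $\beta_2$ be the actions of $\Sigma_Y$ and $\Sigma_X$ on
$j(Y\times X)$ through the two coordinates. We have shown that
$\Delta(d)=\beta_1(u)$. Since the two actions commute, $\Delta(d)$ commutes with
$\beta_2(t)$ for all $t\in K$.

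The action $\beta_2$ preserves $\delta(Y)$, and (R3) gives
$\beta_2(t)=\delta_\ast(t)v$ with $v\in H_W$, where
$W=j(Y\times X)\setminus\delta(Y)$. By Lemma \ref{SUPPORT}(1) the element $v$
commutes with every $d_y$. Hence $\delta_\ast(t)$ commutes with $\Delta(d)$.
\end{proof}

\step{Construction of the map $r$}
The groups $P_y$ with $y\neq1$ centralize $P_1$, so $P_1$ is the normal closure of
$B_1$ in $P_1$ itself. By Zorn's lemma there is a normal subgroup $M$ of $P_1$ which
is maximal subject to $M\cap B_1=1$. A larger normal subgroup contains the simple
group $B_1$, and so it equals $P_1$. Therefore $S:=P_1/M$ is a non-abelian simple
group. The projection $(P_1)^X\ra S^X$ kills the center, so it induces an
epimorphism $P\ra S^X$ with kernel $Q=\mu(M^X)$.

We claim that $Q$ is $K$--invariant. Let $Q_0\subseteq Q$ be the normal closure of
$\Delta(M)$ in $P$. It is $K$--invariant by Lemma \ref{DIAGONAL}. For $a\in M$ and
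$d\in P_1$ we have
$$[a_x,d_x]=[\Delta(a),d_x]\in Q_0,\qquad [a_x,d_y]=1\quad(x\neq y).$$
Thus $Q/Q_0$ is central in $P/Q_0$. Since $P/Q\cong S^X$ has trivial center, $Q/Q_0$
is the whole center of $P/Q_0$, which proves the claim.

It follows that $K$ acts on $S^X$ by automorphisms. It permutes the minimal normal
subgroups of $S^X$, which are its $n$ factors, and this defines
$r\colon K\ra\Sigma_X$. As $\sigma\in\Sigma_X$ takes $P_x$ to $P_{\sigma x}$, we
have $r\eta=\id$. The proof of Proposition \ref{RETRACT} is complete. \qed

\step{Optimality of the bound}
To prove Proposition \ref{SHARP}, let $f\colon A_n\ra SO(n-1)$ be the standard
representation $V$. We use three known facts, for large $n$.
\begin{enumerate}
\item[(a)] The only irreducible complex representations of $A_n$ of dimension less
than $n(n-3)/2$ are the trivial one and the complexification of $V$. This follows
from the list of minimal degrees of $\Sigma_n$ in \cite{Ras}.
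\item[(b)] The same holds for continuous representations of $SO(n-1)$, by Weyl's
dimension formula.
\item[(c)] Every homomorphism from $SO(n-1)$ to a compact Lie group is continuous
\cite{vdW}.
\end{enumerate}
Let $d<n(n-3)/2$. By (a), a homomorphism $A_n\ra O(d)$ is conjugate to a
representation $V^a\oplus\R^b$, so it extends over $SO(n-1)$. By (b) and (c), any
two extensions are of this form, with the same $a$ and $b$. Hence they are
conjugate by a matrix which centralizes the image of $A_n$. But $A_n$ and $SO(n-1)$
have the same commutant $M_a(\R)\times M_b(\R)$ on $V^a\oplus\R^b$, so the two
extensions are equal.

Thus $O(d)$ is local for $L_f$. So is $SO(d)$, since $SO(n-1)$ is connected. Taking
$d=n-1$ gives $L_fA_n\cong SO(n-1)$. Taking $d=m-1$ gives a local group which
contains $A_m$. \qed

\step{Equations over infinite groups}
Theorems \ref{INFINITE} and \ref{SPACES}(2) will follow from

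\begin{proposition}\label{PURE}
Let $\Phi$ be multiplicative, and suppose that $\eta$ is non-trivial on
$\Sigma_\kappa$. If $|G|\leq\kappa$, then $\eta_G$ is injective and $G$ is
algebraically closed in $\Phi G$.
\end{proposition}

Indeed, let $G$ be compact and put $K=\Phi G$. The conditions $r(st)=r(s)r(t)$ for
$s,t\in K$, and $r(\eta g)=g$ for $g\in G$, define closed subsets of the compact
space of all functions $r\colon K\ra G$. Any finitely many of them form a system of
equations over $G$ which is solvable in $K$, and hence in $G$. By compactness
$\eta_G$ has a left inverse. As before, this makes $G$, respectively $BG$, local.

\begin{proof}[Proof of Proposition \ref{PURE}]
A proper normal subgroup of $\Sigma_\kappa$ consists of permutations which move
fewer than $\kappa$ points \cite{Baer}. It therefore meets trivially the copy of
$\Sigma_\kappa$ given by the action on $\kappa$ disjoint copies of $\kappa$. By
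naturality $\eta$ is injective on $\Sigma_\kappa$, and on all groups which embed in
it. These include $G$.

Let a finite system of equations in unknowns $x_1,\dots,x_q$ have a solution
$t=(t_1,\dots,t_q)$ in $K=\Phi G$. After introducing auxiliary unknowns we may
assume that each equation has the form $x_i=g$ with $g\in G$, or $x_ix_j=x_k$ with
$i,j,k$ distinct. Put
$$X=G^q,\qquad \Omega=(X\times\{0,1\})\sqcup\{\ast\}.$$
Then $\eta$ is injective on $\Sigma_\Omega$, so the rules (R1)--(R3) apply. Let
$\alpha$ be the action of $G^q\times G^q$ on $\Omega$ which fixes $\ast$ and is
given by $(a,b)(x,\epsilon)=(axb^{-1},\epsilon)$. By (M1) it induces a map
$\alpha\colon K^q\times K^q\ra H$. For $x\in X$ let $\tau_x$ be the transposition of
$\ast$ and $(x,0)$, and let $o\in X$ be the identity element. Define
$$\tau:=\alpha(t,1)\,\tau_o\,\alpha(t,1)^{-1}\in H .$$
Since $\tau_o$ commutes with $\alpha(b,b)$ for $b\in G^q$, it does so for
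$b\in K^q$. Consequently
\begin{equation}\label{TAU}
\tau=\alpha(a,b)\,\tau_o\,\alpha(a,b)^{-1}\qquad
\text{for all } a,b\in K^q \text{ with } ab^{-1}=t .
\end{equation}

Consider one of the equations. Let $Z\subseteq X$ be its set of solutions, and put
$W=(Z\times\{0\})\cup\{\ast\}$. We claim that $\tau\in H_W$. If the equation is, say,
$x_1x_2=x_3$, let $\beta$ be the composite of $\alpha$ with the homomorphism
$G^{q-1}\ra G^q\times G^q$ given by
$$(g_1,g_2,g_4,\dots,g_q)\longmapsto
\bigl((g_1,1,g_1,g_4,\dots,g_q),\ (1,g_2,g_2,1,\dots,1)\bigr).$$
This action preserves $W$, and $\tau_o\in\Sigma_W$. For
$s=(t_1,t_2^{-1},t_4,\dots,t_q)$, formula \eqref{TAU} gives
$\tau=\beta(s)\tau_o\beta(s)^{-1}$, which lies in $H_W$ by (R3) and (R1). If the
equation is $x_1=g$, let $\beta$ be the action of $G^{q-1}$ by left translations on
the other coordinates. Again $\beta$ preserves $W$. Now
$\tau=\beta(s)\tau_z\beta(s)^{-1}$ with $s=(t_2,\dots,t_q)$ and
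$z=(g,1,\dots,1)\in Z$, so $\tau\in H_W$ in this case too.

Suppose that the system has no solution in $G$. Then $X$ can be partitioned into
finitely many sets $X_\nu$, one for each equation, such that the $\nu$--th equation
fails at all points of $X_\nu$. Let $\sigma_\nu$ interchange $(x,0)$ and $(x,1)$ for
all $x\in X_\nu$. By the claim and (R1), each $\sigma_\nu$ commutes with $\tau$.
Hence so does their product $\sigma$. But $\sigma$ interchanges the two copies of
$X$, so it centralizes $\alpha(G^q\times G^q)$, and therefore commutes with
$\alpha(t,1)$. It follows that $\sigma$ commutes with $\tau_o$, which is false.
\end{proof}

\step{Construction of the algebra $\B$}
It remains to prove Theorem \ref{BOOL} and Corollary \ref{UNIVERSAL}. The
localizations will be Boolean powers over a sufficiently rigid complete Boolean
algebra. We use the language of forcing \cite{Jech} only to compute in this algebra;
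no additional axioms are involved. The ideas behind the algebra are borrowed from set
theory. Rigidity by coding the generic object goes back to McAloon \cite{McA}, rigid
algebras built from disjoint stationary sets to Shelah (see \cite{She}), and the
finite conditions resemble Baumgartner's for adding a club \cite{Bau}. Homomorphisms
out of Boolean powers of abelian groups were analyzed by means of ultrafilters by
Eda \cite{Eda}.

Fix a cardinal $\theta>\kappa$ of cofinality $\omega$, and let $\lambda=\theta^+$.
Choose pairwise disjoint stationary sets $S_{i,n}\subseteq\lambda$, for $i<\lambda$
and $n<\omega$, consisting of ordinals above $\theta$ of cofinality $\omega$. For
each $\delta$ in their union choose a sequence $\delta[0]<\delta[1]<\cdots$
converging to $\delta$.

Let $p$ be a partial function from $\lambda$ to $\omega$. Call $\delta\in\dom p$
\emph{active} for $p$ if $\delta\in S_{i,n}$, where $p(i)$ is undefined or different
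from $n$. For active $\delta$ put $h_p(\delta)=\delta[p(\delta)]$. Call
$\alpha\geq\theta$ a \emph{barrier} of $p$ if $p(\alpha+1)=0$. A \emph{condition} is
a finite partial function $p$ such that
\begin{enumerate}
\item[(C1)] $p$ is injective on the ordinals below $\theta$;
\item[(C2)] $h_p$ is injective on the active ordinals;
\item[(C3)] there are no barrier $\alpha$ and active $\delta$ with
$h_p(\delta)<\alpha<\delta$.
\end{enumerate}
Order the conditions by reverse inclusion, and let $\B$ be the associated complete
Boolean algebra. We write $\bv{\cdot}$ for Boolean values.

Extending $p$ never activates an ordinal already in $\dom p$. So a condition can be
extended to any new ordinal by giving that ordinal a sufficiently large value.
Hence the conditions in a generic ultrafilter $\G$ on $\B$ unite to a function
$x\colon\lambda\ra\omega$, and $p\in\G$ if and only if $p\subseteq x$. By (C1),
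$\theta$ is countable in the generic extension.

\begin{lemma}\label{GENERIC}
In the generic extension $\lambda$ is uncountable, and $x$ is the only function
$y\colon\lambda\ra\omega$ each of whose finite restrictions is contained in a
condition.
\end{lemma}

\begin{proof}
We show that if $x(i)=n$, then the extension contains no injective function $h$ on
$S_{i,n}$ such that $h(\delta)<\delta$ for all $\delta$. This suffices. Indeed, if
$\lambda$ were countable, an injection $S_{i,n}\ra\omega$ would be such a function.
A function $y$ as in the statement satisfies (C2), since a failure of (C2) is
witnessed by finitely many values. If $y(i)\neq n$, then all elements of $S_{i,n}$
are active for $y$, and $h_y$ would be such a function.

Suppose then that a condition $p$ with $p(i)=n$ forces $\dot h$ to be such a
function. For $\delta\in S_{i,n}$ above $\dom p$, the function
$p\cup\{(\delta+1,0)\}$ is a condition. Extend it to a condition $p_\delta$ which
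forces $\dot h(\delta)=\xi_\delta$ for some $\xi_\delta<\delta$. By Fodor's lemma,
on a stationary set of ordinals $\delta$ both $\xi_\delta$ and the finite function
$p_\delta|_\delta$ are constant. Choose $\delta<\delta'$ in this set with
$\dom p_\delta\subseteq\delta'$. Then $p_\delta\cup p_{\delta'}$ is a function.

We check that it is a condition. A violation of (C1)--(C3) would have to involve an
ordinal $\gamma\in\dom p_\delta$ with $\delta\leq\gamma<\delta'$, and an ordinal
$\gamma'\in\dom p_{\delta'}$ with $\gamma'\geq\delta'$. These lie above $\theta$, so
(C1) holds. If $\gamma'$ is active, then $\gamma'\neq\delta'$, because
$\delta'\in S_{i,n}$ and $p(i)=n$. Since $\delta'$ is a barrier of $p_{\delta'}$, we
get $h_{p_{\delta'}}(\gamma')\geq\delta'>\gamma$. So $\gamma'$ conflicts neither with
an active $\gamma$ nor with a barrier recorded at $\gamma$. If $\gamma'=\alpha+1$
records a barrier, then $\alpha\geq\delta'>\gamma$, and again there is no conflict.

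Thus $p_\delta\cup p_{\delta'}$ is a condition which extends $p$ and forces
$\dot h(\delta)=\dot h(\delta')$, a contradiction.
\end{proof}

\step{Locality of Boolean powers}
For a set $A$, the Boolean power $A^\B$ is the set of all $A$--indexed partitions of
unity in $\B$. Equivalently, it is the set of names $t$ for elements $t_\G$ of $A$,
modulo forced equality. If $A$ is a group, then so is $A^\B$, with
$(st)_\G=s_\G t_\G$, and it contains $A$ as the subgroup of constants.

\begin{proposition}\label{POWER}
Let $G$ be an infinite uniformly simple group, and let $A$ be a group with
$|A|\leq\theta$. Then every homomorphism $\varphi\colon G\ra A^\B$ has a unique
extension $\bar\varphi\colon G^\B\ra A^\B$.
\end{proposition}

\begin{proof}
An extension is given by the formula $\bar\varphi(t)_\G=\varphi(t_\G)_\G$. To prove
uniqueness, let $\Psi$ be any extension. For $b\in\B$ put
$$G_b=\{s\in G^\B : \bv{s\neq1}\leq b\}.$$
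In the generic extension consider the homomorphism $\psi(t)=\Psi(t)_\G$, from the
ground model group $G^\B$ to the now countable group $A$. It is enough to show that
$\psi(G_b)=1$ for all $b\notin\G$. For then $\psi(t)=\psi(t_\G)$, since $t$ and the
constant $t_\G$ agree on an element of $\G$. This says that $\Psi$ is given by the
formula above.

First note that the normal closure of $t\in G^\B$ contains $G_{\bv{t\neq1}}$. Indeed,
every $g\neq1$ in $G$ has a non-trivial commutator $[g,c]$, whose inverse is
conjugate to $[g,c^{-1}]$. So there is a number $k$ such that, for each $g\neq1$,
every $g'\in G$ can be written as $\prod_{i=1}^k a_i[g,c_i]a_i^{-1}$, where $c_i=1$
is allowed. Choose $a_i$ and $c_i$ as functions of $(g,g')$, equal to $1$ when $g=1$.
Applying these functions to $(t,s)$, for $s\in G_{\bv{t\neq1}}$, we obtain an
expression of the same form for $s$ in terms of $t$.

Now work in the generic extension. The set $\J=\{b:\psi(G_b)=1\}$ is an ideal of
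$\B$. Suppose that some $b$ lies neither in $\G$ nor in $\J$, and choose an
ultrafilter $\U$ on $\B$ which contains $b$ and is disjoint from $\J$. If
$\psi(s)=\psi(t)$, then $\bv{s\neq t}\in\J$ by the previous paragraph, so
$\bv{s=t}\in\U$. Since $A$ is countable and $\omega$ injects into $G$, we conclude:
\begin{itemize}
\item[($\ast$)] among uncountably many elements of $\omega^\B$ there are two which
agree on an element of $\U$.
\end{itemize}

We deduce that for every $\nu\in\omega^\B$ there is $k<\omega$ with
$\bv{\nu=k}\in\U$. Otherwise $\bv{\nu\geq k}\in\U$ for all $k$. In the ground model
fix an injection $s\mapsto\langle s\rangle$ from the finite sequences in $\theta$ to
$\theta$. For each ground model sequence $\sigma\colon\omega\ra\theta$ let
$\nu_\sigma\in\omega^\B$ be the name for $x(\langle\sigma|_{\nu_\G}\rangle)$. If
$\sigma|_k\neq\sigma'|_k$, then (C1) gives
$$\bv{\nu_\sigma\neq\nu_{\sigma'}}\geq\bv{\nu\geq k}\in\U .$$
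By K\"onig's theorem there are at least $\lambda$ such sequences $\sigma$. Since
$\lambda$ remains uncountable, this contradicts ($\ast$).

We can therefore define $y\colon\lambda\ra\omega$ by $\bv{\dot x(i)=y(i)}\in\U$. A
finite meet of these Boolean values is non-zero, so each finite restriction of $y$ is
contained in a condition. By Lemma \ref{GENERIC} we have $y=x$. A condition $p$ is
the meet of the values $\bv{\dot x(i)=p(i)}$ for $i\in\dom p$, so every condition in
$\G$ belongs to $\U$. But one of these conditions is disjoint from $b$, because
$b\notin\G$. This contradicts $b\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BOOL}]
Let $f$ be the free product of the inclusions $G\ra G^\B$, where $G$ runs over the
isomorphism types of infinite uniformly simple groups with $|G|\leq\kappa$. Put
$L=L_f$. By Proposition \ref{POWER}, each group $A$ with $|A|\leq\kappa$ embeds in
the local group $A^\B$, so $\eta_A$ is injective. For $G$ as above the group $G^\B$
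is local, and every map from $G$ to a local group extends uniquely over it. Hence
$LG\cong G^\B$. Finally, by (C1) the names $\dot x(i)$ with $i<\theta$ are distinct
elements of $\omega^\B$, so $|G^\B|\geq\theta>\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{UNIVERSAL}]
Hall's group is uniformly simple, it contains every finite group, and any two
embeddings of a finite group in it are conjugate \cite{Hall}. There is also a group
of cardinality $2^{\aleph_0}$ with these properties for finitely generated groups in
place of finite ones. To get it, start with the free product of all finitely
generated groups, one of each isomorphism type. Then, countably many times, adjoin a
free generator $c$ and pass to an HNN extension in which any two of the existing
embeddings of a finitely generated group become conjugate. If $g\neq1$ and $g'$ are
present before $c$ is adjoined, then $g'c$, $c^{-1}$ and $[g,c]$ have infinite order,
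so they become conjugate. Thus $g'$ is a product of four conjugates of $g^{\pm1}$.

Let $G$ be one of these two groups, and let $A$ be a locally finite or an arbitrary
group, respectively. Take $\kappa\geq|A|+|G|$. In the generic extension $A$ is
countable, so it is the union of an increasing sequence of finitely generated
subgroups. Each of these embeds in $G$, and after successive conjugations the
embeddings are compatible. So $A$ embeds in $G$ in the extension. A name for such an
embedding defines, in the ground model, an embedding $A\ra G^\B\cong LG$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIP} D. Akhtiamov, S. O. Ivanov and F. Pavutnitskiy, \emph{Right exact
localizations of groups}, Israel J. Math. 242 (2021); arXiv:1905.07612.

\bibitem{BF} B. Badzioch and M. Feshbach, \emph{A note on localizations of perfect
groups}, Proc. Amer. Math. Soc. 133 (2005), 693--697.

\bibitem{Baer} R. Baer, \emph{Die Kompositionsreihe der Gruppe aller eineindeutigen
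Abbildungen einer unendlichen Menge auf sich}, Studia Math. 5 (1934), 15--17.

\bibitem{Bau} J. E. Baumgartner, \emph{Applications of the proper forcing axiom},
Handbook of set-theoretic topology, North-Holland, 1984, 913--959.

\bibitem{Bou} A. K. Bousfield, \emph{Homotopical localizations of spaces}, Amer. J.
Math. 119 (1997), 1321--1354.

\bibitem{Cas} C. Casacuberta, \emph{On structures preserved by idempotent
transformations of groups and homotopy types}, Crystallographic groups and their
generalizations (Kortrijk, 1999), Contemp. Math. 262, Amer. Math. Soc., 2000.

\bibitem{Far} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy
localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{Eda} K. Eda, \emph{On a Boolean power of a torsion free abelian group},
J. Algebra 82 (1983), 84--93.

\bibitem{GS} R. G\"obel and S. Shelah, \emph{Constructing simple groups for
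localizations}, Comm. Algebra 30 (2002), 809--837; arXiv:math/0009089.

\bibitem{Hall} P. Hall, \emph{Some constructions for locally finite groups},
J. London Math. Soc. 34 (1959), 305--319.

\bibitem{IK} S. O. Ivanov and G. Kadantsev, \emph{A non-nilpotent localization of a
finite $p$-group}, arXiv:2610.16241.

\bibitem{Jech} T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{Lib1} A. Libman, \emph{A note on the localization of finite groups},
J. Pure Appl. Algebra 148 (2000), 271--274.

\bibitem{Lib2} A. Libman, \emph{Cardinality and nilpotency of localizations of groups
and $G$-modules}, Israel J. Math. 117 (2000), 221--237.

\bibitem{McA} K. McAloon, \emph{Consistency results about ordinal definability},
Ann. Math. Logic 2 (1971), 449--467.

\bibitem{Ras} R. Rasala, \emph{On the minimal degrees of characters of $S_n$},
J. Algebra 45 (1977), 132--181.

\bibitem{RSV1} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, \emph{Preservation of
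perfectness and acyclicity: Berrick and Casacuberta's universal acyclic space
localized at a set of primes}, Forum Math. 17 (2005); arXiv:math/0301325.

\bibitem{RSV2} J. L. Rodr\'{\i}guez, J. Scherer and A. Viruel, \emph{Non-simple
localizations of finite simple groups}, J. Algebra 305 (2006); arXiv:math/0210405.

\bibitem{She} S. Shelah, \emph{General non-structure theory and constructing from
linear orders}, arXiv:2305.02003.

\bibitem{vdW} B. L. van der Waerden, \emph{Stetigkeitss\"atze f\"ur halbeinfache
Liesche Gruppen}, Math. Z. 36 (1933), 780--786.

\end{thebibliography}

\end{document}
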